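\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\Flim}{\F\text{-}\lim}
\newcommand{\lex}{\mathrm{lex}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Games characterizing all Baire classes, with and without memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiss characterized the Baire class 1 functions between Polish spaces by a game in which Player II has to converge to the value of the function. We show that if convergence is taken along an analytic filter of rank $\xi$, the same game characterizes the functions of Borel class $\xi$, and we decide when it is determined. Player II can win without remembering earlier moves if $\xi\le 2$, and, for a suitable metric, if the domain is finite-dimensional. On the Hilbert cube this fails for a Borel filter of each rank $\xi\ge3$. It follows that the theorem of Debs and Saint Raymond on filter limits of continuous functions extends from zero-dimensional to finite-dimensional Polish spaces, but not to all Polish spaces. We also answer a question of Kiss: every Polish space has a complete metric for which all Baire class 1 functions are first return recoverable.
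\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are nonempty Polish spaces. For $1\le\xi<\omega_1$, a function $f:X\to Y$ is of \emph{Borel class $\xi$} if the preimage of each open set is $\bS^0_{1+\xi}$. For finite $\xi$ this is Baire class $\xi$, and for infinite $\eta$, Baire class $\eta$ is Borel class $\eta+1$ \cite[Theorem 24.3]{K}.

For self-maps of $\N^\N$, Baire class 1 is characterized by the eraser game of Duparc \cite{Duparc}, whose determinacy is due to Carroy \cite{Carroy}. Nobrega \cite{Nobrega} found games for the higher Baire classes, and Nobrega and Pauly \cite{NP} placed such games in a general framework based on Weihrauch reducibility. Kiss \cite{Kiss} introduced a game $G_f$ that is played directly with points of arbitrary Polish spaces. A compatible complete metric $d$ on $X$ is fixed, and the players alternate,
\begin{equation*}
\begin{split}
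  &\text{I}  \;\; \quad x_0 \quad \quad x_1 \quad \quad x_2 \quad \dots \\
  &\text{II} \quad \quad \quad y_0 \quad \quad y_1 \quad \quad y_2 \quad \dots
\end{split}
\end{equation*}
subject to $x_n\in X$, $y_n\in Y$ and $d(x_n,x_{n+1})\le 2^{-n}$. The limit $x=\lim x_n$ exists and lies in every closed ball $\overline B(x_n,2^{1-n})$. Player II wins if $y_n\to f(x)$. Kiss proved that Player II has a winning strategy if $f$ is of Baire class 1, and that Player I has one otherwise. Balcerzak, Natkaniec and Szuca \cite{BNS} shortened the proof and treated equi-Baire 1 families, and Notaro \cite{Notaro} found a version for separable metrizable spaces. Another game for Baire class 1 appears in \cite{EFKNPP}.

We keep the moves of $G_f$ and change only the notion of convergence. A \emph{filter} will always be a proper filter on a countably infinite set that contains the cofinite sets, and $\F^*$ denotes the ideal dual to $\F$. We write $\Flim y_n=y$ if $\{n:y_n\in U\}\in\F$ for each neighborhood $U$ of $y$. For a filter $\F$ on $\N$, let $G_f(\F)$ be the game in which Player II wins if and only if $\Flim y_n=f(x)$.

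The \emph{rank} $\rk(\F)$ of an analytic filter is the least $\xi$ such that some $\bS^0_{1+\xi}$ set contains $\F$ and is disjoint from $\F^*$. It is a nonzero countable ordinal, and the cofinite filter has rank 1. We use three results of Debs and Saint Raymond \cite{DSR}; see also the summary in \cite{KR}. Here $\F$ is an analytic filter on $\N$ of rank $\xi$.
\begin{enumerate}[(F1)]
\item On any Polish space, pointwise $\F$-limits of continuous real functions are of Borel class $\xi$. On a \emph{zero-dimensional} Polish space, every real function of Borel class $\xi$ is such a limit.
\item If $\xi\ge2$, then $\N$ has a partition into sets $I_k\in\F^*$ such that every set meeting each $I_k$ in a finite set belongs to $\F^*$. This is \cite[Theorem 7.5]{DSR}; for Borel filters see also \cite{LR}.
\item There are Borel filters of every nonzero countable rank. This is \cite[Section 6]{DSR}; see \cite[Section 3]{Kw1} for a correction at limit ordinals.
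\end{enumerate}

Our first theorem contains that of Kiss as the case of the cofinite filter. By (F3), it covers every Baire class.

\begin{theorem}\label{t:main}
Let $\F$ be an analytic filter on $\N$ of rank $\xi$, and let $f:X\to Y$.
\begin{enumerate}[(i)]
\item Player II has a winning strategy in $G_f(\F)$ if and only if $f$ is of Borel class $\xi$.
\item If $\xi=1$ or $f$ is Borel, then $G_f(\F)$ is determined.
\item If $\xi\ge2$, $X$ is uncountable and $Y$ has at least two points, then $G_f(\F)$ is undetermined for some $f$.
\end{enumerate}
\end{theorem}

A strategy of Player II is \emph{Markov} if it has the form $y_n=g_n(x_n)$ for some maps $g_n:X\to Y$. The strategy for $G_f$ given in \cite{BNS} has this form. It is natural to ask whether Player II can always do without memory. The answer depends on the dimension of $X$.

\begin{theorem}\label{t:markov}
Let $\F$ be an analytic filter on $\N$ of rank $\xi$, and let $f:X\to Y$ be of Borel class $\xi$.
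\begin{enumerate}[(i)]
\item If $\xi\le2$, then Player II has a winning Markov strategy in $G_f(\F)$.
\item If $X$ is a countable union of finite-dimensional closed sets, then the same holds for every $\xi$, provided that the complete metric $d$ is chosen suitably. The choice depends only on $X$, and for compact $X$ every compatible metric works.
\end{enumerate}
\end{theorem}

A compact metrizable space is \emph{strongly infinite-dimensional} if it has pairs $(A_i,B_i)$, $i\in\N$, of disjoint closed sets such that $\bigcap_iL_i\ne\emptyset$ whenever each $L_i$ is a closed set separating $A_i$ from $B_i$. The basic example is the Hilbert cube $[0,1]^\N$ with its pairs of opposite faces (see \cite{E}).

\begin{theorem}\label{t:counter}
For every $3\le\xi<\omega_1$ there is a Borel filter $\F$ on $\N$ of rank $\xi$ with the following property. If $X$ contains a strongly infinite-dimensional compact set, then there is a $\bP^0_3$ set $D\subseteq X$ whose characteristic function $f$ is not an $\F$-limit of continuous real functions. For every compatible complete metric, Player II has a winning strategy in $G_f(\F)$ but no winning Markov strategy.

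For $X=[0,1]^\N$ one can take $D=\{x: x(i)=0\text{ for infinitely many }i\}$.
\end{theorem}

Both the bound $\xi\ge3$ and the class $\bP^0_3$ are optimal: the proof of Theorem \ref{t:markov}(i) handles all Baire class 2 functions, for all analytic filters of rank at least 2.

These results settle whether zero-dimensionality is needed in (F1). For $\xi\le2$ it is known not to be, by (F2). Kwela \cite{Kw1} points out that a conjecture of Debs and Saint Raymond would remove it for all $\xi$. He refuted the conjecture in \cite{Kw1,Kw2}, but to our knowledge this consequence of it remained undecided.

\begin{corollary}\label{c:dsr}
Consider the statement: for every analytic filter $\F$, the $\F$-limits of continuous real functions on $X$ are exactly the real functions of Borel class $\rk(\F)$. It is true if $X$ is a countable union of finite-dimensional closed sets, and false if $X$ contains a strongly infinite-dimensional compact set. In particular, it is true for a separable Banach space if and only if the space is finite-dimensional.
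\end{corollary}

\begin{remark}
A real function of Baire class 3 is a threefold iterated limit of continuous functions. It is therefore an $\F$-limit of continuous functions whenever $\F^*$ contains a copy of the Fubini power $\mathrm{Fin}^3$. So Theorem \ref{t:counter} gives Borel ideals of \emph{every} rank $\xi\ge3$ with no copy of $\mathrm{Fin}^3$. Kwela \cite{Kw2} constructed one of rank greater than 2.

We do not decide the statement in Corollary \ref{c:dsr} for spaces that satisfy neither of its two hypotheses. Nor do we know whether the choice of metric in Theorem \ref{t:markov}(ii) matters for noncompact $X$.
\end{remark}

Finally, we turn to first return recoverability, defined in Section \ref{s:first return}. Darji and Evans \cite{DE} showed that recoverable functions are of Baire class 1, and proved the converse on compact metric spaces. Lecomte \cite{Lecomte} showed that the converse depends on the metric. He proved it for totally bounded metrics and for ultrametrics whose strictly decreasing sequences of values tend to 0. Kiss \cite{Kiss} asked whether every Polish space has a \emph{complete} metric for which the converse holds, the zero-dimensional case being known. Theorem \ref{t:first return} gives a positive answer.

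\section{Proof of Theorem \ref{t:main}}

Fix a dense sequence $(a_i)_{i\in\N}$ in $X$. We start with Baire class 1. The lexicographic argument below is taken from the proof of \cite[Theorem 4]{Lecomte}.

\begin{lemma}\label{l:lex}
Let $f:X\to Y$ be of Baire class 1. There are closed sets $C_k\subseteq X$, $k\in\N$, with the following property, where $\sigma_n(x)=(\chi_{C_k}(x))_{k<n}$. If $z_m\to x$, $n_m\to\infty$ and $\sigma_{n_m}(z_m)\ge_\lex\sigma_{n_m}(x)$ for all $m$, then $f(z_m)\to f(x)$.
\end{lemma}

\begin{proof}
Choose the $C_k$ so that the preimage of each member of a countable base of $Y$ is a union of some of them. We show by induction on $k$ that $\chi_{C_k}(z_m)=\chi_{C_k}(x)$ for large $m$. If $x\notin C_k$, this holds because $C_k$ is closed. Suppose $x\in C_k$. For large $m$ we have $n_m>k$ and $\sigma_k(z_m)=\sigma_k(x)$, so the lexicographic inequality forces $z_m\in C_k$. Finally, for each open $U\ni f(x)$ there is $k$ with $x\in C_k\subseteq f^{-1}(U)$, and so $f(z_m)\in U$ for large $m$.
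\end{proof}

In particular, if $f$ is of Baire class 1, Player II wins $G_f$ by playing $y_n=f(z_n)$, where $z_n\in\overline B(x_n,2^{1-n})$ has lexicographically largest $\sigma_n(z_n)$. This is a Markov strategy, and it wins $G_f(\F)$ for every filter $\F$.

For higher ranks we use (F1). The continuous functions it provides may need more information than Player II has at a given time. The next lemma removes this difficulty.

\begin{lemma}\label{l:timing}
Let $\F$ be an analytic filter on $\N$ of rank $\xi\ge2$, let $h:\N^\N\to Y$ be of Borel class $\xi$, and let $\ell:\N\to\N$ be nondecreasing and unbounded. Then there are maps $\gamma_n:\N^{\ell(n)}\to Y$ such that $\Flim\gamma_n(p|\ell(n))=h(p)$ for all $p\in\N^\N$.
\end{lemma}

\begin{proof}
Regard $Y$ as a subspace of $[0,1]^\N$, and let $\rho$ be a compatible metric on this cube. Code $p\in\N^\N$ by the binary sequence $c(p)=0^{p(0)}10^{p(1)}1\dots$. Let $H$ be the set of those $q\in\{0,1,*\}^\N$ with infinitely many 1's. Deleting the stars from $q\in H$ leaves $c(p)$ for a unique $p$, which depends continuously on $q$. Put $\tilde h(q)=h(p)$, and let $\tilde h$ take a constant value in $Y$ off $H$. Since $H$ is $G_\delta$ and $\xi\ge2$, the function $\tilde h$ is of Borel class $\xi$.

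Applying (F1) to each coordinate and truncating, we get continuous maps $g_n:\{0,1,*\}^\N\to[0,1]^\N$ with $\Flim g_n=\tilde h$. Choose $m(0)<m(1)<\dots$ so that $q|m(n)=q'|m(n)$ implies $\rho(g_n(q),g_n(q'))<2^{-n}$. Choose $n_0<n_1<\dots$ with $\ell(n_k)>k$. Let $q_p$ have the digit $c(p)(k)$ at place $m(n_k)$, for each $k$, and stars elsewhere. Then $\tilde h(q_p)=h(p)$. Moreover, $q_p|m(n)$ depends only on $p|\ell(n)$. Indeed, $m(n_k)<m(n)$ implies $k<\ell(n)$, and $c(p)(k)$ depends only on $p|(k+1)$.

For $s\in\N^{\ell(n)}$, pick $p'\in\N^\N$ extending $s$ and put $b=g_n(q_{p'})$. Choose $\gamma_n(s)\in Y$ with $\rho(\gamma_n(s),b)<\rho(Y,b)+2^{-n}$. For every $p$ extending $s$ we then have
\[
\rho(\gamma_n(s),h(p))\le2\rho(b,h(p))+2^{-n}\le2\rho(g_n(q_p),h(p))+3\cdot2^{-n}.
\]
The lemma follows.
\end{proof}

Call $p\in\N^\N$ a \emph{name} of $x\in X$ if $d(a_{p(k)},x)\le2^{2-k}$ for all $k$. Since $d$ is complete, the names form a closed set, and the named point depends continuously on the name. Let $h_f(p)=f(x)$ if $p$ is a name of $x$, and let $h_f$ be constant on the remaining sequences. If $f$ is of Borel class $\xi$, then so is $h_f$.

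\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $f$ is of Borel class $\xi$. The case $\xi=1$ was treated above. If $\xi\ge2$, apply Lemma \ref{l:timing} to $h_f$ with $\ell(n)=n$. At step $n$, Player II picks $p(n)$ with $d(a_{p(n)},x_n)\le2^{1-n}$ and plays $\gamma_n(p|n)$. Then $p$ is a name of $x$, so he wins.

For the converse and for (ii), fix a $\bS^0_{1+\xi}$ set $\mathcal S\supseteq\F$ disjoint from $\F^*$, and a countable base $(U_k)$ of $Y$. Given a run, put $E_k=\{n:y_n\in U_k\}$. Let $G'$ be the game with the same moves in which Player II wins if, for every $k$,
\[
f(x)\in U_k\Rightarrow E_k\in\mathcal S
\qquad\text{and}\qquad
f(x)\notin\overline{U_k}\Rightarrow E_k\notin\mathcal S.
\]
Every run won by Player II in $G_f(\F)$ is won by him in $G'$. So the following claim completes the proof of (i).

\begin{claim}\label{c:aux}
If Player II has a winning strategy in $G'$, then $f$ is of Borel class $\xi$.
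\end{claim}

\begin{proof}
The set
\[
W=\{(x,p)\in X\times\N^\N: d(x,a_{p(n)})<2^{-n-1}\text{ for all }n\}
\]
is $G_\delta$, hence Polish. The projection $\pr:W\to X$ is a continuous open surjection. For $(x,p)\in W$, the moves $x_n=a_{p(n)}$ are legal and converge to $x$. The sets $E_k$ produced by the strategy against these moves depend continuously on $(x,p)$. For open $U\subseteq Y$, we have $f(x)\in U$ if and only if $E_k\in\mathcal S$ for some $k$ with $\overline{U_k}\subseteq U$. Thus $\pr^{-1}(f^{-1}(U))$ is $\bS^0_{1+\xi}$ in $W$.

We descend to $X$ by a standard category argument (compare \cite{SR}). For $B\subseteq W$ and open $V\subseteq W$, let $B^V$ be the set of $x$ such that $B\cap V$ is nonmeager in the fiber $\pr^{-1}(x)$. If $B$ is open, then $B^V=\pr(B\cap V)$ is open. If $B=\bigcup_jB_j$ with $B_j$ Borel, then
\[
B^V=\bigcup_j\bigcup_{V'}\big(\pr(V')\setminus(W\setminus B_j)^{V'}\big),
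\]
where $V'$ runs over the members of a countable base of $W$ contained in $V$. By induction on $\alpha$, if $B$ is $\bS^0_\alpha$ then so is $B^V$. Since $(\pr^{-1}(A))^W=A$ for every $A\subseteq X$, the claim follows.
\end{proof}

To prove (ii), assume that $f$ is not of Borel class $\xi$. It suffices to show that Player I has a winning strategy in $G'$. If $f$ is Borel, the payoff set of $G'$ is Borel when the moves carry the discrete topology. Then Borel determinacy \cite[Theorem 20.5]{K} and Claim \ref{c:aux} give such a strategy.

Now let $\xi=1$, and write $\mathcal S=\bigcup_j\mathcal S_j$ with $\mathcal S_j$ closed. Fix a compatible metric on $Y$. As shown in the proof of \cite[Theorem 1]{Kiss}, Baire's theorem yields $\varepsilon>0$ and a nonempty closed $C\subseteq X$ such that $\diam f(V)\ge\varepsilon$ for each nonempty relatively open $V\subseteq C$. Player I plays in $C$ and works through the pairs $(k,j)$ with $\diam U_k<\varepsilon$, one stage for each pair. At stage $(k,j)$ he makes a legal move to some $x'\in C$ with $f(x')\notin\overline{U_k}$. He repeats $x'$ until the initial part of $E_k$ built so far has no extension in $\mathcal S_j$.

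If some stage lasts forever, then $x=x'$ and $E_k\in\mathcal S_j$, so Player II loses. Otherwise $E_k\notin\mathcal S$ whenever $\diam U_k<\varepsilon$. One of these sets $U_k$ contains $f(x)$, so Player II loses again.

For (iii), let $B\subseteq X$ be a Bernstein set, so that neither $B$ nor $X\setminus B$ contains an uncountable analytic set. Take distinct $b,b'\in Y$, and let $f$ equal $b$ on $B$ and $b'$ elsewhere. As $f$ is not Borel, Player II has no winning strategy. Suppose that Player I has one. For $E\subseteq\N$, let $t(E)$ be the limit of his moves when Player II plays $b$ at the steps in $E$ and $b'$ at the others. The map $t$ is continuous, $t(\F)\subseteq X\setminus B$ and $t(\F^*)\subseteq B$. So the analytic set $t(\F)$ is countable. Then $t^{-1}(t(\F))$ is an $F_\sigma$ set containing $\F$ and disjoint from $\F^*$, contrary to $\xi\ge2$.
\end{proof}

\section{Proof of Theorem \ref{t:markov}}

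In part (ii), Player II cannot reconstruct a single name of $x$ from his last piece of information. Instead we arrange that each of his late moves is based on one of finitely many names of $x$. This is enough, since a filter is closed under finite intersections.

\begin{proof}[Proof of Theorem \ref{t:markov}]
The case $\xi=1$ was settled after Lemma \ref{l:lex}, so assume $\xi\ge2$.

(i) Let $f$ be of Baire class 2, say $f=\lim_kf_k$ with $f_k:X\to Y$ of Baire class 1. Let $(g_{k,n})_n$ be a winning Markov strategy in $G_{f_k}$. With the partition from (F2), Player II plays $y_n=g_{k,n}(x_n)$ for $n\in I_k$. Let $U$ be an open neighborhood of $f(x)$. For all but finitely many $k$ we have $f_k(x)\in U$, and then $\{n\in I_k:y_n\notin U\}$ is finite. Hence $\{n:y_n\notin U\}\in\F^*$.

(ii) Let $X=\bigcup_mK_m$ with $K_m$ closed and finite-dimensional. Start with any compatible complete metric $d_0$, and define names and $h_f$ using $d_0$. We need two classical facts \cite[Sections 1.2 and 1.5]{E}. A finite-dimensional separable metric space is a finite union of zero-dimensional subspaces. Also, given a zero-dimensional subspace of $X$, the open sets whose boundaries miss it form a base of $X$.

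Choose zero-dimensional sets $X_j$ and numbers $J_m$ with $K_m\subseteq\bigcup_{j\le J_m}X_j$. For each $j$ and $k$, cover $X$ by a sequence of nonempty open sets of $d_0$-diameter at most $2^{-k}$ whose boundaries miss $X_j$. Select a point $a_i$ in each of these sets. Let $p^j(x)(k)$ be the index $i$ selected for the first set of the sequence that contains $x$. Then $p^j(x)$ is a name of $x$, and each map $x\mapsto p^j(x)|k$ is constant in a neighborhood of every point of $X_j$.

Let $\mathcal U_{m,k}$ consist of $X\setminus K_m$ and all open sets on which $x\mapsto p^j(x)|k$ is constant for some $j\le J_m$. This is an open cover of $X$. Let $\mathcal V_k$ be an open cover refining all $\mathcal U_{m,k}$ with $m\le k$. We want a compatible complete metric $d$ and a nondecreasing unbounded $\ell$ such that
\begin{equation}\label{e:lebesgue}
\text{for large $n$, each closed $d$-ball of radius $2^{1-n}$ lies in a member of $\mathcal V_{\ell(n)}$.}
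\end{equation}

If $X$ is compact, take $d=d_0$ and let $\ell$ grow slowly enough, using Lebesgue numbers. In general take $\ell(n)=n$. For $V\in\mathcal V_n$ put $\lambda_V(x)=\min\{1,d_0(x,X\setminus V)\}$, and let $\psi_{n,V}=\lambda_V/\sup_{V'\in\mathcal V_n}\lambda_{V'}$. For fixed $n$ these functions are equicontinuous at each point. Hence
\[
\rho_n(x,x')=\sup_{V\in\mathcal V_n}|\psi_{n,V}(x)-\psi_{n,V}(x')|
\]
is a continuous pseudometric bounded by 1, and $d=d_0+\sum_n2^{2-n}\rho_n$ is a compatible complete metric. Given $x$, choose $V$ with $\psi_{n,V}(x)>1/2$. If $d(x,x')\le2^{1-n}$, then $\rho_n(x,x')\le1/2$, so $x'\in V$. This proves \eqref{e:lebesgue}.

Apply Lemma \ref{l:timing} to $h_f$ and $\ell$. At step $n$, Player II finds the least $j$ such that $p^j(\cdot)|\ell(n)$ is constant on $\overline B(x_n,2^{1-n})$, and plays $\gamma_n(p^j(x_n)|\ell(n))$. If there is no such $j$, he plays a fixed point of $Y$. This is a Markov strategy.

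Consider a run with limit $x\in K_m$. For large $n$, the ball $\overline B(x_n,2^{1-n})$ lies in a member of $\mathcal U_{m,\ell(n)}$. That member is not $X\setminus K_m$, because the ball contains $x$. Therefore
\[
y_n\in\{\gamma_n(p^j(x)|\ell(n)):j\le J_m\}
\]
for large $n$. Each of these finitely many sequences has $\F$-limit $f(x)$, and hence so does $(y_n)$.
\end{proof}

The next lemma, together with (F1) and Theorem \ref{t:markov}, gives the positive part of Corollary \ref{c:dsr}.

\begin{lemma}\label{l:continuous}
If $Y\subseteq\R$ and Player II has a winning Markov strategy in $G_f(\F)$, then $f$ is an $\F$-limit of continuous real functions.
\end{lemma}

\begin{proof}
Let $(g_n)$ be the strategy. For each $n$ take a locally finite partition of unity $(\theta_{n,i})_i$ with $\theta_{n,i}$ vanishing outside $B(a_i,2^{-n-1})$. Put $f_n=\sum_ig_n(a_i)\theta_{n,i}$. Given $x$, let $x_n$ maximize $|g_n(a_i)-f(x)|$ among the finitely many $a_i$ with $\theta_{n,i}(x)>0$. The moves $x_n$ are legal and converge to $x$, and $|f_n(x)-f(x)|\le|g_n(x_n)-f(x)|$. So $\Flim f_n(x)=f(x)$.
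\end{proof}

\section{Proof of Theorem \ref{t:counter}}

We build a filter for which each instance of convergence is witnessed by a finite subset of the Cantor space. Infinite-dimensionality will produce a point whose witness has to be infinite.

Let $Z=2^\N$, and let $\Omega$ be the countable set of continuous maps $c:Z\to\{0,1\}$. A \emph{condition} is a finite partial function $w$ from $Z$ to $\{0,1\}$. Two conditions are \emph{compatible} if their union is a condition. The set $[w]=\{c\in\Omega:c\supseteq w\}$ is always nonempty. Say that $w$ \emph{secures} $E\subseteq\Omega$ if every condition extending $w$ has a further extension $w'$ with $[w']\subseteq E$. For a discontinuous Borel function $\varphi:Z\to\{0,1\}$, put
\[
\F_\varphi=\{E\subseteq\Omega:\varphi|T\text{ secures $E$ for some finite }T\subseteq Z\}.
\]

\begin{lemma}\label{l:filter}
$\F_\varphi$ is a Borel filter, and $\varphi$ is of Borel class $\rk(\F_\varphi)$.
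\end{lemma}

\begin{proof}
Securing passes to extensions of the condition and to supersets of the set. A condition that secures two sets secures their intersection, and no condition secures $\emptyset$. Also $\{c:c(z)=\varphi(z)\}\in\F_\varphi$ for each $z$. As no $c\in\Omega$ equals $\varphi$, all cofinite sets belong to $\F_\varphi$. Thus $\F_\varphi$ is a filter, and $\varphi$ is the $\F_\varphi$-limit of the family $(c)_{c\in\Omega}$. By (F1), it remains to show that $\F_\varphi$ is Borel.

Code conditions by finite lists of pairs $(z,e)$ with distinct first entries. These form a $\sigma$-compact Polish space. Call $w$ \emph{positive} for $E$ if $[w]\subseteq E$, and \emph{negative} for $E$ if it is compatible with no positive condition. The first relation is closed in $(w,E)$. The second is $G_\delta$, since compatibility is open and we project along a $\sigma$-compact space.

Call a sequence $(w_k)$ \emph{adequate} for $E$ if each $w_k$ is positive or negative, and every condition is compatible with some $w_k$. Such a sequence exists, because every condition has a positive or a negative extension, and families of pairwise incompatible conditions are countable. To test adequacy it suffices to consider conditions whose domain lies in the countable set $Z'=\bigcup_k\operatorname{dom}w_k$. So adequacy is a Borel relation.

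Let $(w_k)$ be adequate for $E$. Then $w$ secures $E$ if and only if it is incompatible with every negative $w_k$. Indeed, if $w$ is compatible with a negative $w_k$, then $w\cup w_k$ has no positive extension. If it is not, then each extension of $w$ is compatible with a positive $w_k$. Consequently $E\in\F_\varphi$ if and only if there is a finite $T\subseteq Z'$ such that $\varphi|T$ is incompatible with every negative $w_k$. This is a Borel statement about $E$ and $(w_k)$. So both $\F_\varphi$ and its complement are analytic, and $\F_\varphi$ is Borel.
\end{proof}

Now fix a strongly infinite-dimensional compact set $X_0\subseteq X$, with pairs $(A_i,B_i)$ as in the definition. Let
\[
D=\{x\in X_0:x\in A_i\text{ for infinitely many }i\}.
\]
This set is $\bP^0_3$ in $X$.

An \emph{$i$-cut} is a continuous $u:X_0\to\R$ equal to $-1$ on $A_i$ and to $1$ on $B_i$. In what follows, a cut with lower index $i$ is always an $i$-cut. A closed set $K\subseteq X_0$ is \emph{$m$-large} if any cuts $(u_i)_{i\ge m}$ have a common zero in $K$. It is \emph{large} if it is $m$-large for some $m$. A closed set that is not large is \emph{small}.

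The set $X_0$ is $0$-large. Large sets are nonempty, and an $m$-large set is $m'$-large for all $m'\ge m$. By compactness, if a closed set is not $m$-large, then some finitely many cuts $(u_i)_{m\le i<m'}$ have no common zero in it. Part (ii) of the next lemma is a variant of Sklyarenko's theorem on infinite-dimensional Cantor manifolds.

\begin{lemma}\label{l:large}
Let $K$ be large.
\begin{enumerate}[(i)]
\item If countably many closed sets cover $K\cap D$, or cover $K\setminus D$, then one of them has large intersection with $K$.
\item There is a large $K^*\subseteq K$ such that $K_1\cap K_2$ is large whenever $K^*$ is the union of two proper closed subsets $K_1$ and $K_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be $m$-large.

(i) Given small sets $L_0,L_1,\dots$, we must find points of $K\setminus\bigcup_jL_j$ both outside and inside $D$. Choose $m=m_0<m_1<\dots$ and cuts $(u_i)_{i\ge m}$ such that those with $m_j\le i<m_{j+1}$ have no common zero in $L_j$. A common zero of all these cuts in $K$ lies in no $L_j$, and in no $A_i$ with $i\ge m$. So it is outside $D$.

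For a point inside $D$ we make two observations. First, the common zeros in $K$ of cuts $(u_i)_{m\le i<m'}$ form an $m'$-large set. So every large set has a large subset disjoint from a given small set.

Second, $K\cap A_i$ is $(i+1)$-large for each $i\ge m$. Otherwise there are cuts $(u_k)_{k>i}$ whose set $N$ of common zeros in $K$ misses $A_i$. Then some $i$-cut equals 1 on $N$, which contradicts the $i$-largeness of $K$.

Using the two observations alternately, we get a decreasing sequence of large subsets of $K$. Its intersection is nonempty, misses every $L_j$, and lies in infinitely many $A_i$.

(ii) By compactness, the intersection of a chain of $m$-large sets is $m$-large. So there is a minimal $m$-large set $K^*\subseteq K$. Let $K^*=K_1\cup K_2$ with $K_1,K_2$ proper and closed. There are $m'>m$ and cuts $(u^1_i)_{m\le i<m'}$ and $(u^2_i)_{m\le i<m'}$ with no common zero in $K_1$ and in $K_2$, respectively.

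Suppose that $K_1\cap K_2$ is small. Choose cuts $(v_i)_{m'\le i<m''}$ whose set $N$ of common zeros misses $K_1\cap K_2$. Take a continuous $\lambda:X_0\to[0,1]$ equal to 1 on $K_1\cap N$ and to 0 on $K_2\cap N$. The cuts $\lambda u^1_i+(1-\lambda)u^2_i$ for $m\le i<m'$, together with the $v_i$, have no common zero in $K^*$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:sections}
Let $H$ be a zero-dimensional compact metrizable space and let $R\subseteq X_0\times H$ be closed. For $U\subseteq H$ write $R[U]=\{x:(x,z)\in R\text{ for some }z\in U\}$. Suppose that $R[H]$ is large and $R[\{z\}]$ is small for every $z$. Then for each $r$ there is a large set of points $x$ whose sections $R_x=\{z:(x,z)\in R\}$ have at least $r$ elements.
\end{lemma}

\begin{proof}
Let $V\subseteq H$ be clopen and let $K\subseteq R[V]$ be large. We claim that there are disjoint clopen sets $U,U'\subseteq V$ such that $K\cap R[U]\cap R[U']$ is large. Suppose not, and take $K^*$ from Lemma \ref{l:large}(ii). Then, whenever a clopen $V'\subseteq V$ with $K^*\subseteq R[V']$ is split into two clopen pieces, one of the pieces $U$ still satisfies $K^*\subseteq R[U]$. Split repeatedly, using a sequence of clopen sets that separates the points of $H$. By compactness we get $K^*\subseteq R[\{z\}]$ for some $z$, a contradiction.

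Apply the claim to $V=H$ and $K=R[H]$, then to $U'$ and $K\cap R[U]\cap R[U']$, and so on. This gives pairwise disjoint $U_1,\dots,U_r$ such that $\bigcap_jR[U_j]$ is large.
\end{proof}

The next lemma is the heart of the proof. Its outline recalls the way decision trees are built from certificates in \cite{BI}.

\begin{lemma}\label{l:nolimit}
The function $f=\chi_D$ on $X_0$ is not an $\F_\varphi$-limit of continuous real functions.
\end{lemma}

\begin{proof}
Suppose that $f$ is the $\F_\varphi$-limit of continuous functions $(g_c)_{c\in\Omega}$. For each $x\in X_0$ fix a finite set $T(x)\subseteq Z$ such that $\varphi|T(x)$ secures $\{c:|g_c(x)-f(x)|\le1/3\}$. Say that a condition $w$ \emph{forces $v$ at $x$} if $|g_c(x)-v|\le1/3$ for all $c\in[w]$. The definition of securing gives two facts.
\begin{enumerate}[(a)]
\item For each finite $P\subseteq Z$, some extension of $\varphi|P$ forces $f(x)$ at $x$.
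\item A condition that forces $1-f(x)$ at $x$ is incompatible with $\varphi|T(x)$.
\end{enumerate}
For (a), extend $\varphi|(P\cup T(x))$. For (b), note that otherwise a common extension would force both values.

\begin{claim}\label{c:trap}
Let $K$ be large, $P\subseteq Z$ finite and $M\in\N$. There are a large $K'\subseteq K$ and a finite $S\subseteq Z$ such that $S$ meets $T(x)\setminus P$ for every $x\in K'$ with $|T(x)|\le M$.
\end{claim}

\begin{proof}
Let $H_n$ be the space of subsets of $Z$ with at most $n$ elements, with the Vietoris topology. It is compact, metrizable and zero-dimensional. Call a closed set $R\subseteq K\times H_n$ an \emph{$n$-trap} if $S$ meets $T(x)\setminus P$ whenever $(x,S)\in R$ and $|T(x)|\le M$. We need a trap with a large section $R[\{S\}]$.

We first find a trap with large projection to $K$. Given $v\in\{0,1\}$, pairwise disjoint clopen sets $V_1,\dots,V_r\subseteq Z\setminus P$ and digits $e_1,\dots,e_r$, consider the set of all
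\[
(x,z_1,\dots,z_r)\in X_0\times V_1\times\dots\times V_r
\]
such that $\varphi|P\cup\{(z_1,e_1),\dots,(z_r,e_r)\}$ forces $v$ at $x$. It is compact, because each $c\in\Omega$ imposes a closed requirement. For fixed $v$ there are countably many such sets, and by (a) their projections to $X_0$ cover $f^{-1}(v)$.

Applying Lemma \ref{l:large}(i) twice, we find two of these sets, $Q_0$ for $v=0$ and $Q_1$ for $v=1$, whose projections contain a common large subset of $K$. Let $R$ consist of the pairs $(x,S)$, where $x\in K$ and $S$ is the set of all entries of some tuples $\bar z^0,\bar z^1$ with $(x,\bar z^0)\in Q_0$ and $(x,\bar z^1)\in Q_1$. Then $R$ is compact and has large projection. By (b), the condition given by $\bar z^{1-f(x)}$ disagrees with $\varphi|T(x)$ at some point. That point is not in $P$, so it lies in $S\cap(T(x)\setminus P)$. Thus $R$ is a trap.

Now let $n$ be least such that some $n$-trap $R$ has large projection. Suppose that all sections $R[\{S\}]$ are small. Then $n\ge1$, since $H_0$ is a single point. By the sunflower lemma of Erd\H os and Rado \cite{ER}, there is $r$ such that among any $r$ distinct sets of size at most $n$ there are $M+2$ whose pairwise intersections all equal one set $S'$. Necessarily $|S'|<n$. By Lemma \ref{l:sections}, there is a large set $K''$ such that $|R_x|\ge r$ for all $x\in K''$.

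For pairwise disjoint clopen sets $V_0,\dots,V_M\subseteq Z$, put
\[
R'=\{(x,S')\in K\times H_{n-1}:\ \forall j\le M\ \exists S\in R_x\ (S\subseteq S'\cup V_j)\}.
\]
This set is closed by compactness. It is an $(n-1)$-trap. Indeed, let $(x,S')\in R'$ and $|T(x)|\le M$. Then $T(x)$ misses some $V_j$. The corresponding $S\subseteq S'\cup V_j$ meets $T(x)\setminus P$, and therefore so does $S'$.

There are countably many sets $R'$ of this form. Their projections cover $K''$: for $x\in K''$, take a sunflower in $R_x$ with core $S'$, and enclose $M+1$ of its petals in disjoint clopen sets. By Lemma \ref{l:large}(i), some $R'$ has large projection. This contradicts the minimality of $n$.
\end{proof}

Start with $K_0=X_0$ and $P_0=\emptyset$. Applying Claim \ref{c:trap} to $K_M$, $P_M$ and $M$, obtain a large $K_{M+1}\subseteq K_M$ and a finite set $S_M$, and put $P_{M+1}=P_M\cup S_M$. By compactness there is $x\in\bigcap_MK_M$. The finite set $T(x)$ meets $S_M\setminus P_M$ for every $M\ge|T(x)|$. These sets are pairwise disjoint, which is a contradiction.
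\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Choose a Borel $\varphi$ that is not of Borel class $\xi$. Then $\rk(\F_\varphi)>\xi$ by Lemma \ref{l:filter}. By (F3), take a Borel filter $\mathcal G$ of rank $\xi$ on $\N$. On the disjoint union of $\Omega$ and $\N$, define the Borel filter
\[
\F=\{E:E\cap\Omega\in\F_\varphi\text{ and }E\cap\N\in\mathcal G\}.
\]
Pulling back a separating set for $\mathcal G$ shows that $\rk(\F)\le\xi$. By (F1), every real function of Borel class $\xi$ on $2^\N$ is both an $\F_\varphi$-limit and a $\mathcal G$-limit of continuous functions. It is therefore an $\F$-limit of continuous functions, and so is of Borel class $\rk(\F)$. Since the Borel hierarchy of $2^\N$ does not collapse, $\rk(\F)=\xi$. Transfer $\F$ to $\N$ by any bijection.

Every $\F$-limit of continuous functions on $X$ restricts to an $\F_\varphi$-limit of continuous functions on $X_0$. So $f=\chi_D$ is not such a limit, by Lemma \ref{l:nolimit}. By Lemma \ref{l:continuous}, Player II has no winning Markov strategy. He does have a winning strategy by Theorem \ref{t:main}, since $f$ is of Borel class 3.
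\end{proof}

This also completes the proof of Corollary \ref{c:dsr}, as every infinite-dimensional Banach space contains a copy of the Hilbert cube.

\section{First return recoverable functions}
\label{s:first return}

Let $d$ be a compatible metric on $X$. A \emph{trajectory} is a dense sequence in $X$. The \emph{first return route} $(s_m)$ to a point $s$ starts at the first term of the trajectory. If $s_m=s$, then $s_{m+1}=s$. Otherwise $s_{m+1}$ is the first term that is strictly closer to $s$ than $s_m$ is. A function $f$ is \emph{first return recoverable} if there is a trajectory such that $f(s_m)\to f(s)$ for every $s\in X$.

\begin{theorem}\label{t:first return}
Every Polish space $X$ has a compatible complete metric for which every Baire class 1 function from $X$ to a Polish space is first return recoverable.
\end{theorem}

We order the trajectory lexicographically, as Lecomte does in \cite{Lecomte}. The new ingredient is the following property of a suitable complete metric.

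\begin{lemma}\label{l:metric}
There is a compatible complete metric $d$ on $X$ such that for every closed $C\subseteq X$ and every $x\notin C$ there is a finite $P\subseteq C$ with the following property: each $s\in C$ satisfies $d(s,p)\le d(s,x)$ for some $p\in P$.
\end{lemma}

\begin{proof}
Regard $X$ as a closed subset of $\R^\N$ \cite[Theorem 4.17]{K}, with the complete metric
\[
d(x,x')=\sup_n\min\{2^{-n},|x(n)-x'(n)|\}.
\]
We may assume $C\neq\emptyset$. Put $\varepsilon=d(x,C)>0$, and choose $N$ with $2^{-N}\le\varepsilon$. For each $n<N$, partition $\R$ into the two rays $\{t<x(n)-1\}$ and $\{t>x(n)+1\}$ and finitely many intervals of length at most $\varepsilon$. This divides $\R^\N$ into finitely many boxes. Let $P$ contain one point of $C$ from each box that meets $C$.

Let $s\in C$ and $p\in P$ lie in the same box. If $n\ge N$, or if $s(n)$ lies in one of the short intervals, then
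\[
\min\{2^{-n},|s(n)-p(n)|\}\le\varepsilon\le d(s,x).
\]
In the remaining case $|s(n)-x(n)|>1$, so $2^{-n}\le d(s,x)$. Hence $d(s,p)\le d(s,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:first return}]
Take $d$ from Lemma \ref{l:metric}. Given $f$ of Baire class 1, take $C_k$ and $\sigma_n$ from Lemma \ref{l:lex}. For each $n$ and $x$ we construct a finite list $L(x,n)$ of points, ending with $x$, with the following property.
\begin{enumerate}
\item[$(*)$] If $s\in X$ and $z$ is an entry with $\sigma_n(z)<_\lex\sigma_n(s)$, then some earlier entry $p$ satisfies $d(s,p)\le d(s,z)$.
\end{enumerate}

Fix $n$ and proceed by downward induction on $\sigma_n(x)$ in the finite lexicographic order. For each $k<n$ with $x\notin C_k$, apply Lemma \ref{l:metric} to $x$ and the closed set
\[
C'_k=C_k\cap\bigcap\{C_j:j<k,\ x\in C_j\},
\]
obtaining a finite $P_k\subseteq C'_k$. Every $p\in P_k$ has $\sigma_n(p)>_\lex\sigma_n(x)$, so $L(p,n)$ is already defined. Let $L(x,n)$ be the concatenation of all these lists, followed by $x$. Property $(*)$ needs checking only for the last entry. If $\sigma_n(x)<_\lex\sigma_n(s)$ and the first difference is at $k$, then $s\in C'_k$. So some $p\in P_k$ is as required.

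Let the trajectory be the concatenation of $L(a_0,0),L(a_1,1),\dots$. It is dense. Fix $s\in X$. If the route to $s$ reaches $s$, there is nothing to prove. Otherwise each $s_m$ is strictly closer to $s$ than all earlier terms of the trajectory. The positions of the $s_m$ increase strictly, and $s_m\to s$ by density. If $s_m$ comes from the list $L(a_{n_m},n_m)$, then $n_m\to\infty$, and $(*)$ gives $\sigma_{n_m}(s_m)\ge_\lex\sigma_{n_m}(s)$. By Lemma \ref{l:lex}, $f(s_m)\to f(s)$.
\end{proof}

\end{document}
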